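# Suprema of U-statistics and multiple random integrals are controlled by the sections of their kernels

Claude

*Autonomous unpublished manuscript*

*Summary.* We study U-statistics and multiple empirical integrals indexed by a class $\mathcal F$ of functions of $k$ variables. Conditions are imposed only on the sections of $\mathcal F$, that is, on the classes obtained by fixing some of the variables. If $\mathcal F$ is bounded and its one-variable sections have polynomial covering numbers, then the U-process differs from its linear part by $O(n^{-1}\log n)$, uniformly in $\mathcal F$ and with an exponential tail. This order is optimal. We also give a necessary and sufficient condition for a bounded class of symmetric kernels to satisfy the central limit theorem under every distribution. For classes of sets the condition is that the one-variable sections have bounded Vapnik–Červonenkis dimension. Finally, we extend Major's inequality for $k$-fold integrals, $k\ge3$, to classes whose sections of small codimension have polynomial covering numbers.

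## 1. Introduction. Statement of the main results

Let $\xi_1,\dots,\xi_n$ be independent random variables with distribution $\mu$ on a measurable space $(X,\mathcal X)$. Let $\mu_n$ be their empirical measure, and put $\nu_n=\sqrt n(\mu_n-\mu)$. For a function $f$ on $X^k$, $k\ge2$, define

$$U_n(f)=\frac{(n-k)!}{n!}\sum_{j_1,\dots,j_k\ \text{distinct}}f(\xi_{j_1},\dots,\xi_{j_k}),\qquad J_{n,k}(f)=\frac1{k!}\int' f\,d\nu_n^k,$$

where the prime indicates that the diagonals are left out. Let $\bar f_t$ be the function obtained from $f$ by integrating out, with respect to $\mu$, every variable except the $t$-th. The error made in linearizing $U_n(f)$ is

$$R_n(f)=U_n(f)-\mu^k(f)-\sum_{t=1}^k(\mu_n-\mu)(\bar f_t).$$

For $k=2$ and non-atomic $\mu$ we have $2J_{n,2}(f)=nR_n(f)-U_n(f)$.

Many statistical problems require such error terms to be negligible uniformly over a class $\mathcal F$. With this aim Major [13, Corollary 2] proved that

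$$P\Big(\sup_{f\in\mathcal F}|J_{n,k}(f)|\ge x\Big)\le Ce^{-\alpha x^{2/k}},\qquad x>0,\tag{1.1}$$

if $\mathcal F$ is a bounded Vapnik–Červonenkis (VC) class or, more generally, has polynomial covering numbers. We ask what is really needed for uniform linearization, and how large the error can be under the weakest condition.

Throughout the paper $\mathcal F$ is a countable class of measurable functions and $[k]=\{1,\dots,k\}$. The letter $C$ denotes constants, which are absolute unless stated otherwise.

**Definition of $d$-dense classes.** *Let $d\ge1$. A class of functions with values in $[-1,1]$ is $d$-dense if, for every probability measure $\nu$ and every $0<\delta\le1$, it can be covered by at most $(2/\delta)^d$ closed balls of radius $\delta$ in $L_2(\nu)$.*

The centres may be taken with values in $[-1,1]$. These are the $L_2$-dense classes of [13], with parameter and exponent merged into one number. By Dudley's theorem [7], a class of sets of VC dimension $v$ is $C(v+1)$-dense.

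**Definition of sections.** *For $V\subset[k]$ and $z\in X^{[k]\setminus V}$, let $f_z$ be the function on $X^V$ obtained from $f$ by fixing the other variables at $z$. The class $\mathcal F_z=\{f_z:f\in\mathcal F\}$ is a $|V|$-dimensional section of $\mathcal F$.*

If all $r$-dimensional sections are $d$-dense, then so are all sections of smaller dimension. The main result is the following.

**Theorem 1.** *Suppose that all one-dimensional sections of $\mathcal F$ are $d$-dense. Then for every $\mu$, $n\ge2k$ and $x\ge0$,*

$$P\Big(n\sup_{f\in\mathcal F}|R_n(f)|>Ck^2\big(d^{3/2}\log n+x\big)\Big)\le e^{-x}.\tag{1.2}$$

We say that $\mathcal F$ *satisfies the central limit theorem for $\mu$* if $\sqrt n(U_n(f)-\mu^k(f))$ converges in law in $\ell^\infty(\mathcal F)$ to a tight Gaussian process. A class of functions of one variable with this property is called $\mu$-Donsker. For symmetric kernels and $z\in X^{k-1}$ put

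$$B_\mu(z)=\sup_nE\sup_{f\in\mathcal F}|\nu_n(f_z)|.$$

**Theorem 2.** *Let $\mathcal F$ consist of symmetric functions.*

*(a) Suppose that $\mathcal F$ has an envelope in $L_2(\mu^k)$, that $\mathcal F_z$ is $\mu$-Donsker for almost all $z\in X^{k-1}$, and that $\int B_\mu\,d\mu^{k-1}<\infty$. Then $\mathcal F$ satisfies the central limit theorem for $\mu$.*

*(b) A uniformly bounded class $\mathcal F$ satisfies the central limit theorem for every $\mu$ if and only if, for every $\mu$, all its one-dimensional sections are $\mu$-Donsker and the function $B_\mu$ is bounded.*

**Corollary.** *A class of indicator functions of symmetric subsets of $X^k$ satisfies the central limit theorem for every $\mu$ if and only if its one-dimensional sections have bounded VC dimension. In this case (1.2) holds with some $d$, and $\sup_{f}|R_n(f)|=O(n^{-1}\log n)$ almost surely.*

For functions of one variable, the equivalence in the Corollary is the classical characterization of universal Donsker classes of sets [7]. For integrals of order at least three, conditions on sections give (1.1) with no logarithmic loss.

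**Theorem 3.** *Let $1\le r\le k$ and $(k-r)(k-r+1)<2r$; for instance, let $k\ge3$ and $r=k-1$. If $\mu$ is non-atomic and all $r$-dimensional sections of $\mathcal F$ are $d$-dense, then (1.1) holds with $C=C(k,d)$ and $\alpha=\alpha(k)>0$.*

**Theorem 4.** *For each $k\ge2$ there are a non-atomic $\mu$ and a countable class $\mathcal F$ of indicator functions on some space $X^k$ with the following properties. Every $\lfloor k/2\rfloor$-dimensional section of $\mathcal F$ is totally ordered by inclusion, and so has VC dimension at most one. For all large $n$,*

$$E\sup_{f\in\mathcal F}|J_{n,k}(f)|\ge c(k)\log n,\qquad c(k)>0.$$

Take the example with $k=2$ and add dummy variables. This shows that the term $\log n$ in (1.2) cannot be improved for any $k$.

For $k=2,3,4,6$, Theorems 3 and 4 show that $d$-density of the $r$-dimensional sections implies (1.1) exactly when $r>k/2$. For the other values of $k$ a gap remains between the two theorems, and we have not closed it. We also do not claim that the powers of $k$ and $d$ in (1.2) are optimal.

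The classes covered by these results can be very large.

- Theorem 1 applies to any countable family of convex Borel subsets of $\mathbb R^k$, since the sections consist of intervals.
- By averaging over level sets, (1.2) holds with an absolute $d$ for kernels $\mathbb R^k\to[-1,1]$ that are monotone in each variable. Already the lower layers in $[0,1]^k$ have $L_2$-entropy of order $\delta^{-2(k-1)}$, so their entropy integral diverges.
- For symmetric kernels in a Hölder ball on $([0,1]^D)^k$, Theorem 2 requires smoothness greater than $D/2$, whatever the order $k$. The entropy integral of the whole ball converges only for smoothness greater than $kD/2$.
- Theorem 3 applies to the finite unions of cubes $I\times I\times I$ over disjoint rational intervals $I$. This class has infinite VC dimension.

Central limit theorems and maximal inequalities for U-processes go back to Nolan and Pollard [15], Arcones and Giné [2] and Sherman [16]. Sharper inequalities are due to Major [13], Chen and Kato [5], and Minsker and Yao [14]. Their bounds of order $1/n$ for the remainder rest on entropy or chaining conditions for the whole class or for its Hoeffding projections.

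The VC dimension of the one-dimensional sections was introduced by Livni and Mansour [12], who showed that it characterizes the uniform law of large numbers. It is now also called the slicewise or linear VC dimension, and it has been studied by Coregliano and Malliaris [6], Holzman, Moran and Shlimovich [10], and Anderson and Towsner [1]. These works concern laws of large numbers, packing and learnability. As far as we know, neither the central limit theorem nor the order of the second term was known under this condition.

Section 2 reduces Theorems 1 and 3 to Propositions 1 and 2 on multilinear forms in random signs. Section 3 develops the tools for Proposition 1, which is the hardest step and is proved in Section 4. Proposition 2 is proved in Section 5, and Theorem 2 and the Corollary in Section 6. The Appendix contains the proof of Theorem 4.

## 2. Reduction of Theorems 1 and 3 to estimates on Rademacher forms

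Let $\varepsilon_i^t$ be independent uniform random signs. For $1\le j\le k$ put

$$S_j(m,p)=\sup\ m^{-j/2}\Big\|\sup_{f\in\mathcal F}\Big|\sum_{i_1,\dots,i_j=1}^m f_z(x^1_{i_1},\dots,x^j_{i_j})\,\varepsilon^1_{i_1}\cdots\varepsilon^j_{i_j}\Big|\,\Big\|_{L_p}.$$

The first supremum is over all $j$-dimensional sections and all points $x^t_i\in X$. Put $S_0(m,p)=1$. Restricting to such a grid of points preserves the $d$-density of sections.

**Proposition 1.** *Let $\mathcal A$ be a countable set of $n\times n$ matrices. Suppose that for every $i$ the set of their $i$-th rows and the set of their $i$-th columns are $d$-dense classes of functions on $[n]$. If $\varepsilon,\varepsilon'$ are independent and uniform on $\{-1,1\}^n$, then*

$$E\sup_{A\in\mathcal A}|\varepsilon^{\mathsf T}A\varepsilon'|\le Cd^{3/2}n\log(2n).$$

**Proposition 2.** *Under the conditions of Theorem 3, $S_j(m,1)\le C(k,d)$ for all $m$ and all $j\le k$.*

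Let $P_t$ denote integration of the $t$-th variable with respect to $\mu$, and let $Q_t=\mathrm{Id}-P_t$. Write $P_W$ and $Q_V$ for the products of these operators over $t\in W$ and $t\in V$.

**Lemma 1.** *Let $V,W\subset[k]$ be disjoint, $|V|=j\ge1$ and $n\ge2k$. Put $m=\lfloor(n-k+j)/j\rfloor$, so that $m\ge n/(2j)$. Let $\nu_m^1,\dots,\nu_m^j$ be independent copies of $\nu_m$. If $\mathcal F$ has an integrable envelope and $p\ge1$, then*

$$\begin{aligned}E\sup_f|U_n(Q_VP_Wf)|^p&\le m^{-jp/2}\int E\sup_f\big|(\nu_m^1\times\dots\times\nu_m^j)(f_z)\big|^p\,\mu^{k-j}(dz)\\&\le\big(2^jm^{-j/2}S_j(m,p)\big)^p.\end{aligned}$$

*Proof.* We use Hoeffding's averaging device [9]. Substitute the first $k-j$ sample points for the variables outside $V$. Average the variables in $V$ over $j$ disjoint blocks of $m$ further sample points. The mean of this statistic over all permutations of the sample is $U_n$. Jensen's inequality, applied to this mean and to the integration $P_W$, gives the first inequality. The second follows by symmetrizing the $j$ independent samples one after another. ∎

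**Lemma 2.** *If $|f|\le1$ for all $f\in\mathcal F$ and $p\ge2$, then*

$$S_j(m,p)\le S_j(m,1)+Cj\sqrt p\,S_{j-1}(m,p).$$

*Proof.* Let $M$ be the supremum over $f$ in the definition of $S_j$, and let $E_t$ denote expectation over the signs $\varepsilon^t$. Telescoping gives $\|M-EM\|_p\le\sum_t\|M-E_tM\|_p$.

Changing $\varepsilon^t_i$ alters $M$ by at most $2M_i$. Here $M_i$ is the corresponding supremum for the section with $t$-th variable $x_i^t$, and it does not depend on $\varepsilon^t$. The bounded differences inequality, applied conditionally on the other signs, gives

$$\|M-E_tM\|_p\le C\sqrt p\,\Big\|\Big(\sum_iM_i^2\Big)^{1/2}\Big\|_p\le C\sqrt{pm}\,\max_i\|M_i\|_p.\qquad∎$$

*Proof of Theorem 1.* Dudley's entropy bound gives $S_1(m,1)\le C\sqrt d$. By Proposition 1 and Lemma 2,

$$S_2(m,p)\le C\big(d^{3/2}\log(2m)+p\big),\qquad p\ge2.$$

Apply the identity $\mathrm{Id}=P_1\cdots P_k+\sum_bQ_bP_{b+1}\cdots P_k$. In its $b$-th term apply the same identity to the first $b-1$ variables. This yields

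$$R_n(f)=\sum_{1\le a<b\le k}U_n\big(Q_{\{a,b\}}P_{\{t>a,\ t\ne b\}}f\big).\tag{2.1}$$

By Lemma 1, $\|n\sup_f|R_n(f)|\|_p\le Ck^2(d^{3/2}\log n+p)$. Markov's inequality with $p=x+2$ gives (1.2). ∎

*Proof of Theorem 3.* If $n<2k$, then $|J_{n,k}(f)|\le C(k)$, so assume $n\ge2k$. By formulas (2.9) and (2.10) of [13], for non-atomic $\mu$,

$$J_{n,k}(f)=\sum_{V\subset[k]}c_{n,V}\,n^{|V|/2}\,U_n(Q_VP_{[k]\setminus V}f),$$

where the coefficients do not depend on $f$ and $|c_{n,V}|\le C(k)$. Proposition 2 and Lemma 2 give

$$S_j(m,p)\le C(k)p^{j/2}+C(k,d)p^{(j-1)/2},\qquad p\ge2.$$

By Lemma 1 and Young's inequality, $\|\sup_f|J_{n,k}(f)|\|_p\le C(k)p^{k/2}+C(k,d)$. Markov's inequality with $p=c(k)x^{2/k}$ proves (1.1) for $x\ge x_0(k,d)$. Smaller $x$ are covered by enlarging $C(k,d)$. ∎

## 3. Some tools from information theory

The usual chaining over the whole class $\mathcal A$ does not give Proposition 1, because this class is too large. Instead we treat the maximizing matrix as a random variable and reveal it gradually. At each stage we reveal only information that is shared by many rows or columns. The small entropy of the individual rows and columns then pays for everything revealed.

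The construction is in the spirit of the decompositions of measures by Austin [4] and Eldan [8]. Chaining with mutual information appears in [3], and chaining with rate–distortion functions in [11].

In Sections 3 and 4 all random variables take finitely many values. We write $H$, $I$ and $D(\cdot\|\cdot)$ for entropy, mutual information and relative entropy. For $x\in\mathbb R^n$, $|x|$ is the Euclidean norm and $\|x\|^2=|x|^2/n$. We use the Gibbs variational formula

$$\log E_\rho e^{g}=\max_{\rho'\ll\rho}\big(E_{\rho'}g-D(\rho'\|\rho)\big).\tag{3.1}$$

Here are two standard consequences of it.

**Proposition A.** *Let the random vector $\zeta$ satisfy $Ee^{\langle v,\zeta\rangle}\le e^{\kappa|v|^2}$ for all $v$. Then for every random variable $Y$,*

$$E|E(\zeta\mid Y)|^2\le4\kappa I(Y;\zeta).\tag{3.2}$$

*If $\kappa=1$ and $Y$ is a random vector with $|Y|\le\sigma$, then*

$$E\langle Y,\zeta\rangle^2\le8\sigma^2\big(I(Y;\zeta)+P(Y\ne0)\big).\tag{3.3}$$

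*Proof.* For (3.2), apply (3.1) to the conditional law of $\zeta$ given $Y$, with $g=\langle v,\cdot\rangle$ and $v=E(\zeta\mid Y)/(2\kappa)$.

For (3.3), let $\gamma$ be an independent standard normal variable. If $|v|\le\sigma$, then

$$Ee^{\langle v,\zeta\rangle^2/(8\sigma^2)}=Ee^{\gamma\langle v,\zeta\rangle/(2\sigma)}\le Ee^{\gamma^2/4}=\sqrt2.$$

So under the product of the laws of $Y$ and $\zeta$, the mean of $e^{\langle Y,\zeta\rangle^2/(8\sigma^2)}$ is at most $1+P(Y\ne0)$. Apply (3.1) with the joint law as $\rho'$. ∎

**Definition of $t$-spread vectors.** *A random vector $Z=(Z_1,\dots,Z_n)$ is $t$-spread if, for every random variable $Y$ jointly distributed with it,*

$$\frac1n\sum_{j=1}^nI(Y;Z_j)\le\frac1tI(Y;Z).$$

Every random vector is $1$-spread. We measure the complexity of $Z$ by the rate–distortion function

$$K(\delta)=\inf\{I(Y;Z):\ \|Z-Y\|^2\le\delta\text{ almost surely}\}.$$

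It is non-increasing, and $K(\delta)\le H(Z)$. The next lemma shows that for a $t$-spread vector from a $d$-dense class, $K$ decays rapidly above the scale $d/t$. Put $\varphi(z)=z+z^{3/4}$.

**Lemma 3.** *Let $Z$ be $t$-spread, and let its values form a $d$-dense class on $[n]$. For every $\delta>0$ there is a function $\hat Z$ of $Z$ such that $\|Z-\hat Z\|^2\le10\delta$ and*

$$H(\hat Z)+P(\hat Z\ne EZ)\le\varphi\Big(\frac{512\,d\,K(\delta)}{t\delta}\Big).$$

*If $\delta\ge1$, one may take $\hat Z=EZ$.*

*Proof.* Put $\theta_j=\operatorname{Var}Z_j\le1$ and $w_j=\log(e/\theta_j)\ge1$. Coordinates with $\theta_j=0$ are constant and are left out of the sums below. We first check an inequality of Kearns–Saul type:

$$\log Ee^{\lambda(Z_j-EZ_j)}\le8\lambda^2/w_j.\tag{3.4}$$

If $|\lambda|\ge w_j/4$, the left side is at most $2|\lambda|\le8\lambda^2/w_j$. Otherwise it is at most

$$\tfrac12\lambda^2\theta_je^{2|\lambda|}\le\tfrac12\lambda^2e^{1-w_j/2}\le\lambda^2/w_j.$$

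For integers $u\ge0$ let $J_u=\{j:w_j\le u\}$, so that $J_0=\emptyset$. Let $L=L(Z)$ be the least $u$ with $\|(Z-EZ)1_{J_u^c}\|^2\le9\delta$. Put $z=64K(\delta)/(t\delta)$. We claim that

$$EL\le z,\qquad\frac1n\sum_j\theta_j\le\delta(1+z).\tag{3.5}$$

Take any $Y$ with $\|Z-Y\|^2\le\delta$, and put

$$T=E(Z\mid Y)-EZ,\qquad\Lambda=\frac1n\sum_jw_jT_j^2.$$

By (3.4), (3.2) and the spread property, $E\Lambda\le32I(Y;Z)/t$. Moreover,

$$\|Z-EZ-T\|\le2\sqrt\delta,\qquad\|T1_{J_u^c}\|^2\le\Lambda/\max(u,1).$$

Hence $L=0$ if $\Lambda\le\delta$, and $L\le\lceil\Lambda/\delta\rceil$ otherwise. In both cases $L\le2\Lambda/\delta$. Also

$$\frac1n\sum_j\theta_j=E\|Z-E(Z\mid Y)\|^2+E\|T\|^2\le\delta+E\Lambda.$$

Taking the infimum over $Y$ proves (3.5).

Since $\theta_j\ge e^{-u}$ on $J_u$, (3.5) gives $|J_u|/n\le e^u\delta(1+z)$. For each non-empty $J_u$, cover the values of $Z$ by balls of radius $(e^u(1+z))^{-1/2}$ in $L_2$ of the uniform measure on $J_u$. The logarithm of the number of balls needed is at most $d(\log2+u/2+z/2)$.

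Define $\hat Z$ on $J_L$ as the centre of a ball containing $Z$, and as $EZ$ elsewhere. Then $\|Z-\hat Z\|^2\le\delta+9\delta$, and $\hat Z=EZ$ when $L=0$. If $\delta\ge1$, then $L=0$ always. We have $P(L\ge1)\le\min(1,z)$, and therefore

$$H(\hat Z)\le H(L)+dE\big[1_{\{L\ge1\}}(\log2+L/2+z/2)\big]\le H(L)+2dz.$$

The geometric law maximizes entropy for a given mean, so

$$H(L)\le\log(1+z)+z\log(1+1/z)\le z+4z^{3/4}.$$

Thus $H(\hat Z)+P(\hat Z\ne EZ)\le4dz+4z^{3/4}\le\varphi(8dz)$. ∎

**Lemma 4.** *Let $Z$ be as in Lemma 3, and put $\delta_t=2^{11}d/t$. Then*

$$K(10\delta_t)\le\tfrac12K(\delta_t)+1.\tag{3.6}$$

*If $\zeta$ is jointly distributed with $Z$ and $Ee^{\langle v,\zeta\rangle}\le e^{|v|^2}$ for all $v$, then*

$$E\langle Z-EZ,\zeta\rangle^2\le C\,\frac{nd}t\big(1+K(\delta_t)+I(Z;\zeta)\big).\tag{3.7}$$

*Proof.* For $a=0,1,\dots$ let $\hat Z_{a+1}$ be given by Lemma 3 with $\delta=10^a\delta_t$. Put $h_a=H(\hat Z_a)+P(\hat Z_a\ne EZ)$. Then

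$$K(10^{a+1}\delta_t)\le h_{a+1}\le\varphi\big(\tfrac14\,10^{-a}K(10^a\delta_t)\big).\tag{3.8}$$

The case $a=0$ gives (3.6), because $\varphi(z)\le2z+1$.

Let $b=1+K(\delta_t)$. Since $K$ is non-increasing, (3.8) gives $K(10^a\delta_t)\le Cb\,10^{-3a/4}$. Substituting this back into (3.8), we obtain $h_a\le Cb\,10^{-21a/16}$.

Now write

$$Z-EZ=(Z-\hat Z_1)+\sum_{a\ge1}(\hat Z_a-\hat Z_{a+1}),$$

where the sum is finite. By (3.3),

$$E\langle Z-\hat Z_1,\zeta\rangle^2\le Cn\delta_t\big(I(Z;\zeta)+1\big)$$

and

$$E\langle\hat Z_a-\hat Z_{a+1},\zeta\rangle^2\le Cn\,10^a\delta_t(h_a+h_{a+1})\le Cn\delta_tb\,10^{-5a/16}.$$

The triangle inequality in $L_2$ gives (3.7). ∎

The last tool produces spread vectors. Let $\Omega=\{-1,1\}^{2n}$, with points $\omega=(\varepsilon,\varepsilon')$ and uniform measure $\pi_0$. Fix a matrix-valued function $A$ on $\Omega$. The $n$ rows and the $n$ columns of $A$ will be called its *lines*. For a probability measure $\pi$ on $\Omega$, with mean vector $\bar\pi\in\mathbb R^{2n}$, put

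$$\Phi(\pi)=\frac1n\sum_{\text{lines }Z}H_\pi(Z),\qquad\Psi_t(\pi)=D(\pi\|\pi_0)+t\,\Phi(\pi)-\tfrac14|\bar\pi|^2.$$

**Lemma 5.** *For every $t\ge1$, every $\pi$ is a finite convex combination $\sum_a\lambda_a\rho_a$ with $\sum_a\lambda_a\Psi_t(\rho_a)\le\Psi_t(\pi)$, in which each component $\rho=\rho_a$ has the following properties.*

*(i) Under $\rho$, every line of $A$ is $t$-spread.*

*(ii) $E_\rho e^{\langle v,\omega-\bar\rho\rangle}\le e^{|v|^2}$ for all $v\in\mathbb R^{2n}$.*

*(iii) If $t\ge n$, then $A$ is constant $\rho$-almost surely.*

*Proof.* The graph of the continuous function $\Psi_t$ is a compact subset of a finite-dimensional space, so its convex hull is compact. Hence there is a finite decomposition of $\pi$, with positive weights, that minimizes $\sum_a\lambda_a\Psi_t(\rho_a)$. No component $\rho$ can be decomposed further so as to decrease this sum.

Let $\omega$ have law $\rho$, and decompose $\rho$ into the conditional laws of $\omega$ given an arbitrary variable $Y$. Minimality gives

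$$\frac tn\sum_{\text{lines }Z}I(Y;Z)+\frac14E|E(\omega\mid Y)-\bar\rho|^2\le I(Y;\omega).\tag{3.9}$$

(i) Let $Z$ be a row. Any joint law of $(Y,Z)$ can be realized with $Y$ conditionally independent of $\omega$ given $Z$, and then $I(Y;\omega)=I(Y;Z)$. The entry $Z_j$ is a function of the $j$-th column. So the column terms in (3.9) show that $Z$ is $t$-spread. The same argument applies to columns.

(ii) Let $\rho'\ll\rho$. For small $\lambda>0$ write $\rho=\lambda\rho'+(1-\lambda)\rho''$. Then $D(\rho''\|\rho)=O(\lambda^2)$. Apply (3.9) to the label $Y$ of this mixture, divide by $\lambda$, and let $\lambda\to0$. This gives $|\bar\rho'-\bar\rho|^2\le4D(\rho'\|\rho)$. By (3.1), the logarithm of the left side of (ii) is at most $\max_x(|v|x-x^2/4)=|v|^2$.

(iii) Take $Y=A$. The rows determine $A$, and so do the columns. Hence (3.9) gives $2(t/n)H(A)\le H(A)$, and $H(A)=0$. ∎

## 4. The proof of Proposition 1

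We may assume that $\mathcal A$ is finite and $n\ge2$. We shall use the following consequence of the definition, obtained from the uniform measure.

> **(N)** For $0<\eta\le1$, a $d$-dense class on a set of $M$ points has an $\eta$-net in the supremum norm with at most $(2\sqrt M/\eta)^d$ elements.

**Step 1. Rounding.** For $\tau\in[0,1)$, round each entry $y$ to $\lfloor ny+\tau\rfloor/n$. This keeps the entries in $[-1,1]$, moves each by at most $1/n$, and changes $\varepsilon^{\mathsf T}A\varepsilon'$ by at most $n$.

Call $A$ *regular* if all the numbers $nA_{ij}+\tau$ are at distance more than $n^{-4}$ from the integers. For uniformly distributed $\tau$, a given matrix fails to be regular with probability at most $2n^{-2}$. Let $\mathcal A_\tau$ consist of the rounded regular matrices, their negatives and the zero matrix. For all signs,

$$\max_{A\in\mathcal A}|\varepsilon^{\mathsf T}A\varepsilon'|\le\int_0^1\max_{A\in\mathcal A_\tau}\varepsilon^{\mathsf T}A\varepsilon'\,d\tau+n+2.$$

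A line of a regular matrix has the same rounding as any vector within $n^{-5}$ of it in the supremum norm. By (N), each line of the rounded regular matrices therefore takes at most $(2n)^{6d}$ values.

These values form a $12d$-dense class. For $\delta\ge2/n$, use a cover of the original class with radius $\delta/2$. For $\delta<2/n$, use $(2n)^{6d}\le(2/\delta)^{12d}$.

We now replace $\mathcal A$ by $\mathcal A_\tau$ and $d$ by $14d$, and let $A=A(\omega)$ be a maximizer. It remains to bound $E\,\varepsilon^{\mathsf T}A\varepsilon'$ when each line of $A$ takes at most $(2n)^d$ values and these values form a $d$-dense class. In particular, $\Phi(\pi_0)\le2d\log(2n)$.

**Step 2. A martingale of measures.** Put $t_l=10^l$ and $N=\lceil\log_{10}n\rceil$. Given $\pi_{l-1}$, decompose it by Lemma 5 with $t=t_l$, and let $\pi_l=\rho_a$ with probability $\lambda_a$. After $N$ steps, draw $\omega$ from $\pi_N$.

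Let $\mathcal B_l$ be the $\sigma$-algebra generated by $\pi_0,\dots,\pi_l$. The conditional law of $\omega$ given $\mathcal B_l$ is $\pi_l$; in particular, $\omega$ is uniform. Properties (i) and (ii) of Lemma 5 hold for $\pi_l$ with $t=t_l$, also when $l=0$. By (iii), $A$ is $\mathcal B_N$-measurable.

Let $K_{Z,\pi}$ be the rate–distortion function of the line $Z$ under $\pi$. Define

$$G_l=E\Phi(\pi_{l-1})-E\Phi(\pi_l)=\frac1n\sum_{\text{lines }Z}I(Z;\pi_l\mid\mathcal B_{l-1}),$$

$$p_l=ED(\pi_l\|\pi_0)=I(\omega;\mathcal B_l),\qquad b_l=\frac1n\sum_{\text{lines }Z}EK_{Z,\pi_l}(\delta_{t_l}).$$

Then $G_l\ge0$ and $\sum_lG_l\le2d\log(2n)$. We claim that

$$\sum_{l=1}^N\frac{p_l}{t_l}\le Cd\log(2n),\qquad\sum_{l=1}^N(1+b_{l-1}+G_l)\le Cd\log(2n).\tag{4.1}$$

Adding the inequalities $E\Psi_{t_j}(\pi_j)\le E\Psi_{t_j}(\pi_{j-1})$ for $j\le l$ gives

$$p_l-\tfrac14E|\bar\pi_l|^2\le\sum_{j\le l}t_jG_j.$$

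By (3.2) with $\kappa=1/2$, we have $E|\bar\pi_l|^2\le2p_l$. Hence $p_l\le2\sum_{j\le l}t_jG_j$. Since the $t_l$ grow geometrically, the first bound in (4.1) follows.

For the second bound, work conditionally on $\mathcal B_{l-1}$ and choose a nearly optimal approximation $Y$ of $Z$ separately for each value of $\pi_l$. The chain rule gives $I(Y;Z)\le I(\pi_l;Z)+I(Y;Z\mid\pi_l)$. Therefore, for every $\delta$,

$$EK_{Z,\pi_{l-1}}(\delta)\le I(Z;\pi_l\mid\mathcal B_{l-1})+EK_{Z,\pi_l}(\delta).$$

Take $\delta=\delta_{t_{l-1}}=10\delta_{t_l}$, apply (3.6) under $\pi_l$, and sum over the $2n$ lines. We get

$$b_{l-1}\le G_l+\tfrac12b_l+2.$$

Since $b_N=0$, summation yields $\sum_{l<N}b_l\le2\sum_lG_l+4N$. This proves (4.1).

**Step 3. One martingale increment.** Put $\Delta_l=E(A\mid\mathcal B_l)-E(A\mid\mathcal B_{l-1})$. Then $A=EA+\sum_{l=1}^N\Delta_l$ and $E\,\varepsilon^{\mathsf T}(EA)\varepsilon'=0$.

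Fix $l$. Write $\bar\pi_{l-1}=(u,v)$, $\zeta=\varepsilon-u$ and $\zeta'=\varepsilon'-v$. We show that

$$E|\Delta_l\zeta'|^2+E|\Delta_l^{\mathsf T}\zeta|^2\le C\,\frac{n^2d}{t_l}(1+b_{l-1}+G_l).\tag{4.2}$$

Draw $\tilde\omega$ from $\pi_l$, conditionally independently of $\omega$ given $\mathcal B_l$. Let $\tilde Z$ be the $i$-th row of $A(\tilde\omega)$. Then

$$(\Delta_l\zeta')_i=E\big(\langle\tilde Z-E(\tilde Z\mid\mathcal B_{l-1}),\zeta'\rangle\ \big|\ \mathcal B_l,\omega\big).$$

Conditionally on $\mathcal B_{l-1}$, both $\omega$ and $\tilde\omega$ have law $\pi_{l-1}$. So $\tilde Z$ is $t_{l-1}$-spread, and $\zeta'$ satisfies the assumption of Lemma 4. By conditional independence,

$$I(\tilde Z;\zeta'\mid\mathcal B_{l-1})\le I(\tilde Z;\pi_l\mid\mathcal B_{l-1}).$$

Apply Jensen's inequality and (3.7), and sum over the rows. Doing the same for the columns and $\zeta$ proves (4.2).

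Now decompose

$$\varepsilon^{\mathsf T}\Delta_l\varepsilon'=u^{\mathsf T}\Delta_lv+\langle\Delta_l^{\mathsf T}\zeta,v\rangle+\langle\varepsilon,\Delta_l\zeta'\rangle.$$

The first term has mean zero, because $u$ and $v$ are $\mathcal B_{l-1}$-measurable. In the second term, $E|v|^2\le2p_{l-1}\le2p_l$.

In the third term, $\Delta_l\zeta'$ is determined by $\mathcal B_l$ and $\varepsilon'$. Its mean is therefore unchanged if $\varepsilon$ is replaced by $E(\varepsilon\mid\mathcal B_l,\varepsilon')$. By (3.2) and the independence of $\varepsilon$ and $\varepsilon'$,

$$E|E(\varepsilon\mid\mathcal B_l,\varepsilon')|^2\le2I(\varepsilon;\mathcal B_l,\varepsilon')=2I(\varepsilon;\mathcal B_l\mid\varepsilon')\le2p_l.$$

The Cauchy–Schwarz inequality and (4.2) now give

$$E\,\varepsilon^{\mathsf T}\Delta_l\varepsilon'\le Cn\sqrt d\,\Big(\frac{p_l}{t_l}\Big)^{1/2}(1+b_{l-1}+G_l)^{1/2}.$$

Sum over $l$, and use the Cauchy–Schwarz inequality together with (4.1). The result is $E\,\varepsilon^{\mathsf T}A\varepsilon'\le Cd^{3/2}n\log(2n)$. ∎

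## 5. The proof of Proposition 2

In this section the constants may depend on $k$ and $d$. We first bound the entropy of $\mathcal F$ under product measures. For $r=1$ the finiteness of this entropy is known [6, 10]. We need the exponent, and we need it for every $r$.

**Proposition 3.** *Let all $r$-dimensional sections of $\mathcal F$ be $d$-dense, where $1\le r\le k$, and put $s=k-r$. For every product probability measure $\lambda$ on $X^k$ and every $0<\delta\le1$, the class $\mathcal F$ can be split into at most*

$$\exp\big\{C\delta^{-s/r}\log^{s+1}(2/\delta)\big\}$$

*parts of diameter at most $\delta$ in $L_1(\lambda)$.*

*Proof.* The one-dimensional sections of the class $\{|f-f'|/2:f,f'\in\mathcal F\}$ are $2d$-dense. As in [10, 12], replace the factors of $\lambda$, one at a time, by empirical measures of $N$ independent points. By Dudley's bound, the largest change in the $L_1$ distances has mean at most $C/\sqrt N$. It therefore suffices to find parts of diameter $\delta/2$ for the uniform measure $\lambda$ on a grid $[N]^k$, with $N\le C\delta^{-2}$.

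Let $\eta=c\delta$, with $c=c(k)$ small. For each $r$-dimensional section of the grid fix an $\eta$-net in the supremum norm, as in (N). Choose $u=C\log(2/\delta)$ so that $e^u$ exceeds $r$ times the total number of ordered pairs of elements belonging to the same net. Put $m=\lceil8u\eta^{-1/r}\rceil$. Let $\tau_1,\dots,\tau_k$ be empirical measures of $m$ independent uniform points of $[N]$ each.

Consider a fixed function $h:[N]^V\to[0,2]$ with $|V|=r$. We claim that, with probability at least $1-re^{-u}$,

$$\int h\,d\lambda_V\le2\sum_{t\in V}\int h\,d(\tau_t\times\lambda_{V\setminus\{t\}})+2\eta.\tag{5.1}$$

Let $g_t$ be the function of the $t$-th variable obtained by integrating $h$ over the others. Let $a_t\ge0$ be the least number with $\lambda_t(g_t>a_t)\le\eta^{1/r}$. The function $\min(g_t,a_t)$ takes values in $[0,a_t]$ and has mean at least $a_t\eta^{1/r}$. By Chernoff's bound, its $\tau_t$-integral is at least half its mean, except with probability at most $e^{-m\eta^{1/r}/8}\le e^{-u}$. Outside this event,

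$$\int_{\{g_t\le a_t\}}g_t\,d\lambda_t\le2\int g_t\,d\tau_t.$$

The product of the sets $\{g_t>a_t\}$, $t\in V$, has measure at most $\eta$. This proves (5.1).

By the union bound, we can fix the $\tau_t$ so that (5.1) holds for the absolute difference of any two elements of the same net. It then holds on every $r$-dimensional section for every $h=|f-f'|$, with $C(k)\eta$ in place of $2\eta$.

For $U\subset[k]$ write $\|h\|_U=\int h\,d(\lambda_U\times\tau_{[k]\setminus U})$. If $|U|>r$, choose $V\subset U$ with $|V|=r$, and integrate the last inequality over the variables outside $V$. We get

$$\|h\|_U\le2\sum_{t\in V}\|h\|_{U\setminus\{t\}}+C(k)\eta.\tag{5.2}$$

At most $\binom krm^s$ of the $r$-dimensional sections have all their fixed coordinates in the supports of the corresponding $\tau_t$. Put $f$ and $f'$ in the same part if they have the same nearest net element on each of these sections, with ties broken by a fixed rule. Then $\|h\|_U\le2\eta$ whenever $|U|=r$. Iterating (5.2) gives $\|h\|_{[k]}\le C(k)\eta\le\delta/2$. The logarithm of the number of parts is at most $Cm^su$, which is the required bound. ∎

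*Proof of Proposition 2.* Put $s_j=\max(j-r,0)$ and

$$\beta_j=1-\frac{s_j(s_j+1)}{2r}.$$

Then $\beta_0=1$ and $\beta_j=\beta_{j-1}-s_j/r$. By the assumption of Theorem 3, $\beta_j>0$ for all $j\le k$.

Consider a $j$-dimensional section restricted to a grid $[m]^j$. For a function $h$ on this grid, let $\|h\|$ be its $L_2$ norm under the uniform measure, and put

$$F(h)=m^{-j/2}\sum h(i_1,\dots,i_j)\,\varepsilon^1_{i_1}\cdots\varepsilon^j_{i_j}.$$

We prove by induction on $j$ that, for $0<\beta<\beta_j$ and $p\ge1$, the random variable

$$Y=\sup_h\frac{|F(h)|}{\|h\|^\beta}$$

satisfies $\|Y\|_p\le C(k,d,\beta,p)$. Here $h$ runs through the non-zero differences of elements of the section. This suffices, since $\|h\|\le2$ and $E|F(f_z)|\le1$ for any single $f$.

The case $j=0$ is trivial. For $j\ge1$, choose $\gamma<\beta_{j-1}$ and $a>s_j/r$ with $\beta<\gamma-a$. Fixing the first index, write

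$$F(h)=m^{-1/2}\sum_i\varepsilon_i^1F_i(h).$$

By induction, $|F_i(h)|\le Y_i\|h(i,\cdot)\|^\gamma$, where the $Y_i$ do not depend on $\varepsilon^1$ and have bounded moments of every order. Hölder's inequality gives

$$\frac1m\sum_iF_i(h)^2\le\bar Y^2\|h\|^{2\gamma},\qquad\bar Y=\Big(\frac1m\sum_iY_i^{2/(1-\gamma)}\Big)^{(1-\gamma)/2}.$$

The moments of $\bar Y$ are bounded too. Conditionally on $\varepsilon^2,\dots,\varepsilon^j$, the variable $F(h)$ is subgaussian with parameter $\bar Y\|h\|^\gamma$.

The section has $2^{-l}$-nets for $\|\cdot\|$ with at most $\exp(C4^{al})$ elements, where $C$ may now depend on $a$. For $j\le r$ this follows from $d$-density. For $j>r$ it follows from Proposition 3, because $\|h\|^2\le2\|h\|_{L_1}$.

Chaining along these nets shows that, for $l\ge-1$, the conditional $L_p$ norm of $\sup_{\|h\|\le2^{-l}}|F(h)|$ is at most

$$C\bar Y\sum_{l'\ge l}2^{-\gamma l'}2^{al'}\le C\bar Y2^{-(\gamma-a)l},$$

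with constants depending also on $p$, $a$ and $\gamma$. Multiply by $2^{(l+1)\beta}$ and sum over $l\ge-1$. This completes the induction. ∎

## 6. The proof of Theorem 2 and of the Corollary

We use a standard criterion [17, Sections 1.5 and 2.3]. Suppose that the processes $Z_n$ on $\mathcal F$ have convergent finite-dimensional distributions. They converge to a tight limit in $\ell^\infty(\mathcal F)$ if and only if for every $\eta>0$ there is a map $f\mapsto f^*$ of $\mathcal F$ onto a finite subset of $\mathcal F$ such that

$$\limsup_nP\Big(\sup_f|Z_n(f)-Z_n(f^*)|>\eta\Big)\le\eta.$$

For empirical processes one may equivalently require

$$\limsup_nE\sup_f|Z_n(f)-Z_n(f^*)|\le\eta.\tag{6.1}$$

For uniformly bounded classes, the empirical process in (6.1) may also be replaced by its Rademacher symmetrization.

*Proof of part (a).* Since $\mathcal F$ is countable, there are successively finer finite partitions $\mathcal P_i$ of $X$ that generate a $\sigma$-algebra $\mathcal X_0$ for which every $f\in\mathcal F$ is $\mathcal X_0^k$-measurable. Let $T_i$ be conditional expectation given $\mathcal P_i$, and put

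$$e_{i,n}(z)=E\sup_f|\nu_n(f_z-T_if_z)|.$$

Conditioning on the cells that contain the sample points shows that $T_i$ does not increase the expected supremum of $|\nu_n|$ over a class. Hence $e_{i,n}\le2B_\mu$. For almost every $z$, applying (6.1) to $\mathcal F_z$ gives

$$\limsup_ne_{i,n}(z)\le2\eta+\sum_{f^*}\|f^*_z-T_if_z^*\|_{L_2(\mu)}.$$

The finite sum tends to zero as $i\to\infty$, by martingale convergence. Fatou's lemma and dominated convergence yield

$$\lim_{i\to\infty}\limsup_{n\to\infty}\int e_{i,n}\,d\mu^{k-1}=0.\tag{6.2}$$

Put $\bar f=\int f_z\,\mu^{k-1}(dz)$. Then $E\sup_f|\nu_n(\bar f-T_i\bar f)|\le\int e_{i,n}\,d\mu^{k-1}$. For fixed $i$, the functions $T_i\bar f$ form a bounded subset of a finite-dimensional space. Hence (6.2) shows that $\{\bar f:f\in\mathcal F\}$ is $\mu$-Donsker.

It remains to show that $\sqrt n\,E\sup_f|R_n(f)|\to0$. By (2.1), Lemma 1 and symmetry,

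$$E\sup_f|R_n(f)|\le\frac{k^2}m\int E\sup_f\big|(\nu_m^1\times\nu_m^2)(f(\cdot,\cdot,w))\big|\,\mu^{k-2}(dw),$$

with $m\ge n/4$. Write $f=(f-T_if)+T_if$, where $T_i$ acts on the first variable.

The total variation measure of $\nu_m^2$ is at most $\sqrt m$ times the sum of $\mu$ and an empirical measure independent of $\nu_m^1$. So the first part contributes at most $2\sqrt m\int e_{i,m}\,d\mu^{k-1}$ to the integral. The second part gives

$$\sum_{I\in\mathcal P_i,\ \mu(I)>0}\frac{\nu_m^1(I)}{\mu(I)}\int_I\nu_m^2(f(x,\cdot,w))\,\mu(dx).$$

Its contribution is at most $\sum_I\mu(I)^{-1/2}\int B_\mu\,d\mu^{k-1}$, which does not depend on $m$. Multiply by $\sqrt n$, let $n\to\infty$, then let $i\to\infty$, and use (6.2). ∎

*Proof of part (b).* Sufficiency follows from (a). Suppose that the central limit theorem holds for every measure.

We first show that $\{\bar f\}$ is $\mu$-Donsker. This fact is due to Arcones and Giné [2], and for bounded classes it has a short proof. Let $Z_n(f)=\sqrt n(U_n(f)-\mu^k(f))$. The variables $\sup_f|Z_n(f)|$ are tight, and their variances are bounded by the Efron–Stein inequality. They are therefore uniformly integrable, so $Z_n$ satisfies (6.1).

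Resample each $\xi_j$ independently with probability $1-p$, and take the conditional expectation given the original sample. This operation does not increase expected suprema. It turns $Z_n(f)$ into a polynomial in $p$ of degree at most $k$, whose linear coefficient is $k\nu_n(\bar f)$. That coefficient is a fixed linear combination of $k+1$ values of the polynomial on $[0,1]$. Hence $\nu_n(\bar f)$ satisfies (6.1), as claimed.

Now fix $\mu$, take any probability measure $\rho$, and put $\lambda_p=p\mu+(1-p)\rho$. By what we have just shown, the functions

$$g_{f,p}=\int f_z\,\lambda_p^{k-1}(dz),\qquad f\in\mathcal F,$$

form a $\lambda_p$-Donsker class. If $p>0$, this class is also $\mu$-Donsker. Indeed, in the symmetrized form of (6.1), Jensen's inequality allows us to discard summands. With probability tending to one, at least $pn/2$ points of a sample from $\lambda_p$ come from the component $\mu$, and we keep only $\lfloor pn/2\rfloor$ of these.

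Condition (6.1) is preserved under finite linear combinations of families indexed by $\mathcal F$. Since $g_{f,p}$ is a polynomial in $p$ of degree less than $k$, the class $\{g_{f,0}\}$ is $\mu$-Donsker as well. By symmetry and polarization, so is the class of functions

$$g_f^{\rho_1,\dots,\rho_{k-1}}=\int f_z\,(\rho_1\times\dots\times\rho_{k-1})(dz),\qquad f\in\mathcal F,$$

for arbitrary finite signed measures $\rho_1,\dots,\rho_{k-1}$. Taking point masses shows that every one-dimensional section is $\mu$-Donsker.

Finally, for each $n$ consider the multilinear map

$$(\rho_1,\dots,\rho_{k-1})\mapsto\big(\nu_n(g_f^{\rho_1,\dots,\rho_{k-1}})\big)_{f\in\mathcal F}.$$

It is bounded with respect to the total variation norm on measures and the norm $E\sup_f|\cdot|$ on processes. By (6.1), this sequence of maps is bounded at every point. The Banach–Steinhaus theorem, applied in one variable after another, shows that it is uniformly bounded. Taking point masses again gives $\sup_zB_\mu(z)<\infty$. ∎

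*Proof of the Corollary.* If the sections have VC dimension at most $v$, then they are Donsker for every $\mu$ and $B_\mu\le C\sqrt{v+1}$, see [7]. So Theorems 1 and 2 apply. The almost sure bound follows from (1.2) with $x=2\log n$ and the Borel–Cantelli lemma.

Otherwise, for each $i\ge1$ some section $\mathcal F_{z_i}$ shatters a set of $8^i$ points. Let $\rho_i$ be the uniform measure on this set, and put $\mu=\sum_i2^{-i}\rho_i$. Discarding the sample points not drawn from $\rho_i$, we get for large $n$

$$E\sup_f\Big|\sum_{j=1}^n\varepsilon_jf_{z_i}(\xi_j)\Big|\ge c\,8^i\big(n2^{-i}8^{-i}\big)^{1/2}=c\,2^i\sqrt n.$$

The left side is at most $(2B_\mu(z_i)+1)\sqrt n$. Hence $B_\mu$ is unbounded, and by Theorem 2(b) the central limit theorem fails for some measure. ∎

## Appendix. The proof of Theorem 4

We choose a set adaptively, scale by scale, as in the classical lower bounds for lower layers [7]. Constants here depend on $k$.

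Put $r=\lfloor k/2\rfloor$ and $s=k-r$, and fix a prime $q\ge k$. Let $\Gamma_0\subset\mathbb F_q^k$ be the Reed–Solomon code formed by the values of the polynomials of degree less than $s$ at $k$ distinct points. Let $\Gamma_1$ be another coset of $\Gamma_0$. In each of these two sets, any $s$ coordinates may be prescribed, and they determine a unique element.

Let $X=[k]\times\mathbb F_q^{\mathbb N}$, with the uniform measure $\mu$. A *cell* of level $l$ is obtained by fixing the label in $[k]$ and the first $l$ digits. A *box* of level $l$ is a product $I_1\times\dots\times I_k$ of such cells, where $I_t$ has label $t$. It splits into $q^k$ children, indexed by $\mathbb F_q^k$. There is exactly one box $B_0$ of level zero.

Fix a depth $N$ and construct a set as follows. The box $B_0$ is *active*. For each active box $B$ of level $l<N$, choose a bit $b(B)$. The children of $B$ indexed by $\Gamma_{b(B)}$ become active. If $b(B)=1$, the children indexed by $\Gamma_0$ are put into the set. Let $\mathcal F$ consist of the indicator functions of all sets obtained in this way, for all $N$.

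**The sections.** Fix $s$ of the variables. If the resulting slice meets a box, then it meets exactly one child of that box indexed by $\Gamma_0$ and exactly one indexed by $\Gamma_1$. The relevant boxes meeting the slice can therefore be labelled by binary words.

The active ones form a path $b_1\dots b_N$. On the slice, the set is the union of the boxes $b_1\dots b_{l-1}0$ over those $l$ with $b_l=1$. These unions increase with the lexicographic order of the paths. So each $r$-dimensional section is totally ordered.

**The lower bound.** For a box $B=I_1\times\dots\times I_k$ put $W(B)=\prod_tn(\mu_n-\mu)(I_t)$. Boxes avoid the diagonals, so $W(B)=k!\,n^{k/2}J_{n,k}(1_B)$.

Take $N=\lfloor\frac12\log_qn\rfloor$, and let $b(B)=1$ exactly when $W(B)>0$. This defines a random element $\hat f$ of $\mathcal F$.

Let $\mathcal G_l$ be generated by the numbers of sample points in the cells of level $l$. It determines the active boxes of level $l+1$. Let $B'$ be a child of a box $B$ of level $l$. Given $\mathcal G_l$, the numbers of points in the $k$ sides of $B'$ are independent binomial variables with parameters $n\mu_n(I_t)$ and $1/q$. A binomial variable $S$ with parameters $M$ and $1/q$ satisfies $E|S-a|\ge c\sqrt M$ for all real $a$. Therefore

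$$E(W(B')\mid\mathcal G_l)=q^{-k}W(B),\qquad E(|W(B')|\mid\mathcal G_l)\ge c\prod_t\big(n\mu_n(I_t)\big)^{1/2}.\tag{A.1}$$

Write $\sum_{(l)}$ for summation over the $q^{sl}$ active boxes of level $l$. The first relation in (A.1) gives

$$E\sum\nolimits_{(l)}W(B)=q^{-rl}EW(B_0),$$

and $|EW(B_0)|\le Cn^{k/2}$ by Hölder's inequality.

For large $n$, Chernoff's bound shows that with probability at least $1/2$ every cell of level at most $N$ contains at least half its expected number of points. Since $s\ge k/2$, the second relation in (A.1) gives

$$E\sum\nolimits_{(l)}|W(B)|\ge c\,q^{sl}(nq^{-l})^{k/2}\ge c\,n^{k/2},\qquad1\le l<N.$$

Using (A.1) once more, together with $W^+=(|W|+W)/2$, we obtain

$$k!\,n^{k/2}EJ_{n,k}(\hat f)=q^{-r}\sum_{l<N}E\sum\nolimits_{(l)}W(B)^+\ge(cN-C)\,n^{k/2}.$$

Since $N$ is of order $\log n$, Theorem 4 follows. ∎
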